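# Necessary and sufficient conditions in the multi-homogeneous Perron–Frobenius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautier, Tudisco and Hein gave sufficient conditions for an order-preserving multi-homogeneous map on a product of orthants to have a positive eigenvector, for that eigenvector to be unique, and for the power method to converge. We give necessary and sufficient conditions for a nonempty compact set of eigenvectors, for uniqueness, for convergence, and for existence under all bounded perturbations. They hold on arbitrary finite-dimensional cones, need no differentiability, and cover every homogeneity matrix of spectral radius at most one. For ordinary homogeneous maps they extend the criteria of Akian–Gaubert–Hochart and of Lins from the orthant to all cones.

## 1. Setting and previous results

Let $C_1,\dots,C_d$ be closed convex pointed cones with nonempty interior in nonzero finite-dimensional real spaces $V_i$. Order $V=\prod V_i$ by $C=\prod C_i$. Write $C^\circ$ for the interior of $C$, and put $\Gamma=\prod_i\partial C_i$.

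Products and quotients in $\mathbb R^d$ are entrywise. For a nonnegative $d\times d$ matrix $A$, put $(\alpha^A)_i=\prod_j\alpha_j^{A_{ij}}$ and $\alpha\otimes x=(\alpha_ix_i)_i$. Let $\mathcal H(A)$ be the set of order-preserving maps $F:C^\circ\to C^\circ$ such that
$$F(\alpha\otimes x)=\alpha^A\otimes F(x)\qquad(\alpha\in\mathbb R^d_{>0}).$$
An *eigenvector* is a point $u\in C^\circ$ with $F(u)=\lambda\otimes u$ for some $\lambda\in\mathbb R^d_{>0}$.

Fix $\omega_i$ in the interior of the dual cone $C_i^*$. Let $\Sigma=\{x\in C^\circ:\omega_i(x_i)=1\ \forall i\}$, and fix $e\in\Sigma$. The *power method* iterates the normalized map
$$f:\Sigma\to\Sigma,\qquad f_i(x)=F_i(x)/\omega_i(F_i(x)).$$
Its fixed point set $E(F)$ is the set of eigenvectors up to scaling of the blocks. It is compact exactly when it is bounded in Hilbert's metric. We extend $F$ to $C$ by the monotone limit $F(y)=\lim_{\varepsilon\downarrow0}F(y+\varepsilon e)$.

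**The theorem of Gautier, Tudisco and Hein** [1], published in [2], concerns orthants. If $\rho(A)<1$, then $f$ is a contraction. For $\rho(A)=1$ they prove:

- existence, if $A^Tb=b$ for some $b>0$ and a graph condition modelled on [7] holds [1, Theorem 3.6];
- uniqueness, if $A$ is irreducible, $F$ is differentiable at $u$, and $L=D(\lambda^{-1}\otimes F)(u)$ satisfies $\dim\ker(I-L)=1$ [1, Theorem 4.4];
- convergence of the power method, if $DF(u)$ is primitive [1, Theorem 5.1].

**Exact criteria** have since been found for the orthant with $d=1$ and $A=1$.

- Akian, Gaubert and Hochart [4, Theorems 1.2 and 1.3] characterize existence under all bounded perturbations, and uniqueness.
- Lins [5, Theorem 3.1], building on [6], characterizes when $E(F)$ is nonempty and compact. He also shows that for analytic maps $E(F)$ is then a single point.

**On general cones**, existence for homogeneous maps is equivalent to boundedness of orbits [8]. The other conditions I know for these questions are only sufficient; see [8, 9, 10] for $d=1$ and [3] for $d>1$. Lins [11] characterizes nonempty fixed point sets bounded in Thompson's metric. That situation cannot occur for homogeneous maps, whose fixed points come in rays.

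## 2. Results

Call $A$ *critical* if it is irreducible and $\rho(A)=1$. In that case fix $b,c>0$ with $A^Tb=b$, $Ac=c$ and $\sum b_i=1$. Put $[\alpha]=\prod_i\alpha_i^{b_i}$ and $t^c=(t^{c_i})_i$. For $\alpha>0$,
$$[\alpha^A]=[\alpha],\qquad \alpha^A=\alpha\iff\alpha=t^c\text{ for some }t>0.\tag{1}$$

A *face* of $C$ is a convex subcone $P$ such that $0\le v\le z\in P$ implies $v\in P$. Each face is a product $P=\prod P_i$. Let $P_i^\perp$ be the set of functionals in $C_i^*$ that vanish on $P_i$. Define
$$r(P)=\sup\{[\theta]:\theta\ge0,\ F(y)\ge\theta\otimes y\text{ for some }y\in P\text{ with all }y_i\ne0\},$$
where $\sup\emptyset=0$. If $P_i\neq C_i$ for all $i$, define
$$\ell(P)=\sup_{x\in C^\circ}\ \prod_i\Big(\min_{\varphi\in P_i^\perp\setminus\{0\}}\frac{\varphi(F_i(x))}{\varphi(x_i)}\Big)^{b_i}\in(0,\infty].$$

A *gauge* is a map $g(x)=(g_i(x_i))_i$ with $g_i=\max_{\varphi\in\Lambda_i}\varphi$, where $\Lambda_i\subset C_i^*$ is compact, convex and contains a nonzero functional. Thus $g>0$ on $C^\circ$.

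A *barrier* for $F$ consists of a gauge $g$, a point $y\in C$ with all $y_i\neq0$, and $\theta,\zeta\in\mathbb R^d_{>0}$, such that
$$g(y)=0,\qquad F(y)\ge\theta\otimes y,\qquad g(F(x))\le\zeta\, g(x)^A\quad(x\in C^\circ).$$
The barrier is *linear* if every $g_i$ is linear.

**Theorem 1 (existence).** Let $A$ be critical and $F\in\mathcal H(A)$. The following are equivalent.

- (a) $E(F)$ is nonempty and compact.
- (b) $r(P)<\ell(P)$ for every face $P$ with $\{0\}\ne P_i\ne C_i$ for all $i$.
- (c) $F$ has no barrier with $[\zeta]\le[\theta]$.

Call a face $P$ *upper invariant at $u$* if $F(u+z)-F(u)\in P$ for all sufficiently small $z\in P$. Call it *lower invariant at $u$* if $F(u)-F(u-z)\in P$ for all such $z$.

**Theorem 2 (uniqueness).** Let $A$ be critical, $F\in\mathcal H(A)$ and $u\in E(F)$. Then $E(F)\neq\{u\}$ if and only if there are faces $P,Q\ne C$, with $P$ upper invariant and $Q$ lower invariant at $u$, such that $P+Q$ meets $C^\circ$.

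Define
$$Z^+=\{z\in C: F^k(u+z)-F^k(u)\in\Gamma\ \ \forall k\ge0\},$$
$$Z^-=\{z\in C: u-z\in C^\circ,\ F^k(u)-F^k(u-z)\in\Gamma\ \ \forall k\ge0\}.$$

**Theorem 3 (convergence).** Under the same hypotheses, $f^k(x)\to u$ for every $x\in\Sigma$ if and only if $Z^++Z^-\subset\Gamma$. For polyhedral $C$, this is a finite test on two self-maps of the face lattice.

Now let $A$ be any nonnegative matrix with $\rho(A)\le1$. Order its strongly connected classes $K_1,\dots,K_s$ so that $A_{ij}=0$ whenever $j$ is in a later class than $i$. Call a class $K$ critical if $A_{KK}$ is critical.

Freezing the blocks outside $K$ at the values $x_j$ gives a map $F^{K,x}\in\mathcal H(A_{KK})$. It depends only on the blocks of $x$ in earlier classes. The first $k$ classes form a closed subsystem. Let $E_k$ be its set of normalized eigenvectors, and let $E_0$ be a point.

**Theorem 4 (all matrices with $\rho(A)\le1$).** Let $\rho(A)\le 1$ and $F\in\mathcal H(A)$.

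- (a) $E(F)$ is nonempty and compact if and only if $F^{K_k,x}$ satisfies the conditions of Theorem 1 for every critical $K_k$ and every $x\in E_{k-1}$.
- (b) A point $u\in E(F)$ is the only point of $E(F)$ if and only if $E(F^{K,u})=\{u_K\}$ for every critical $K$.
- (c) A point $u\in E(F)$ attracts all orbits of $f$ if and only if $u_K$ attracts all normalized orbits of $F^{K,u}$ for every critical $K$.
- (d) An isolated point of $E(F)$ is its only point. A point of $E(F)$ that attracts all nearby orbits attracts all orbits.
- (e) If $F$ is real analytic, the condition in (a) is equivalent to $|E(F)|=1$.

Call $G\in\mathcal H(A)$ *comparable* to $F$ if $R^{-1}F\le G\le RF$ for some constant $R$. The *displacement* of $x\in\Sigma$ is $\max_i\delta_i(x_i,f_i(x))$, where $\delta_i$ is Hilbert's metric on $C_i^\circ$.

**Theorem 5 (robust existence).** Let $\rho(A)\le1$ and $F\in\mathcal H(A)$. The following are equivalent.

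- (a) Every $G$ comparable to $F$ has an eigenvector.
- (b) The sublevel sets of the displacement are compact.
- (c) For no critical class $K$ does $F^{K,e}$ have a linear barrier.

In that case $E(G)$ is compact for every $G$ comparable to $F$.

**What is new.** For the orthant with $d=1$, Theorems 2 and 5 are results of [4], and Theorem 1(a)⇔(b) and Theorem 4(e) are results of [5]. For orthants with critical $A$, the substitution $x_i\mapsto x_i^{1/c_i}$ makes $F$ homogeneous, so those results can be transferred. No such substitution is available for general cones or general reducible $A$.

To my knowledge, the theorems are new for general cones even when $d=1$. Theorem 3 and the reducible cases of Theorems 4 and 5 are new even for orthants. They include matrices such as $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, for which no $b>0$ satisfies $A^Tb\le b$.

Section 7 recovers the three results of [1] listed above and shows that $\rho(A)\le1$ cannot be relaxed. Section 8 treats tensors. As in [5], we do not distinguish an empty $E(F)$ from a noncompact one.

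## 3. Preliminaries

For $x\in C^\circ$, $v\in V$, and $y\in C$ with nonzero blocks, put
$$M(v/x)_i=\min\{t\ge0:v_i\le tx_i\},\qquad m(x/y)_i=\max\{t:ty_i\le x_i\}.$$
Monotonicity and multi-homogeneity give
$$F(v)\le M(v/x)^A\otimes F(x)\quad(v\in C^\circ),\qquad F(x)\ge m(x/y)^A\otimes F(y).\tag{2}$$
Applied to interior points, (2) shows that $F$ is continuous on $C^\circ$ and that $F_i$ does not depend on $x_j$ when $A_{ij}=0$. The extension to $C$ therefore agrees with $F$ on $C^\circ$. It is order-preserving and multi-homogeneous, which justifies (2) for boundary $y$.

If $y^n\to y$ in $C$, then for each $\varepsilon>0$ we eventually have $y^n\le y+\varepsilon e$. Hence
$$y^n\to y,\quad z^n\to z,\quad z^n\le F(y^n)\quad\Longrightarrow\quad z\le F(y).\tag{3}$$
Also, $F$ is bounded on $\overline\Sigma$, because $\overline\Sigma$ lies below a multiple of $e$.

Hilbert's metric is $\delta_i(x_i,v_i)=\log\big(M(x/v)_i/m(x/v)_i\big)$. On the $i$th factor of $\Sigma$ it is complete and geodesic, it induces the usual topology, and its closed balls are compact and convex [8, Chapter 2]. By (2), as in [1],
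$$\delta_i(f_i(x),f_i(v))\le\sum_jA_{ij}\,\delta_j(x_j,v_j).\tag{4}$$

Suppose $A$ has a single class. Take $c>0$ with $Ac=\rho(A)c$, and put $\delta=\max_i\delta_i/c_i$. This metric on $\Sigma$ has the properties just listed, and $f$ is $\rho(A)$-Lipschitz for it. If $\rho(A)<1$, then $E(F)$ is one point, which attracts all orbits.

The next lemma is of a standard type; compare [6].

**Lemma 6.** Let $A$ have a single class, with $\rho(A)\le1$.

- (a) $E(F)$ is connected or empty.
- (b) Suppose $E(F)$ is nonempty and compact, and continuous maps $f_n:\Sigma\to\Sigma$ converge locally uniformly to $f$. Then for large $n$ the map $f_n$ has a fixed point $x^n$, and $\delta(x^n,E(F))\to0$. If the fixed point sets of the $f_n$ are connected, they lie in one compact set for all large $n$.

*Proof.* (a) Let $u,w\in E(F)$. The closed balls of radius $\delta(u,w)/2$ about $u$ and $w$ intersect in a nonempty compact convex $f$-invariant set. By Brouwer's theorem it contains a fixed point. So $E(F)$ is a complete metric space with midpoints, and is therefore path connected.

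(b) Let $B$ be a closed ball centred in $E(F)$ that contains $E(F)$ in its interior. Let $\pi$ be the Euclidean nearest-point projection onto $B$ in the affine hull of $\Sigma$. By Brouwer's theorem, $\pi f_n$ has a fixed point $x^n\in B$.

Since $f(B)\subset B$, every limit point $x$ of $(x^n)$ satisfies $x=\pi f(x)=f(x)$. So $\delta(x^n,E(F))\to0$, and $x^n$ is eventually interior to $B$. As $\pi$ sends points outside $B$ to $\partial B$, this forces $f_n(x^n)=x^n$.

By compactness, $f_n$ has no fixed point on $\partial B$ for large $n$. If its fixed point set is connected, that set lies in $B$. ∎

## 4. Existence

In this section $A$ is critical. The limits in the next lemma are vector-valued versions of the Funk and reverse-Funk horofunctions used for $d=1$ in [12, 13].

**Lemma 7.** Let $x^n\in\Sigma$ leave every compact subset of $\Sigma$. Suppose $R\ge1$, $0\le\varepsilon_n\to0$, $\theta^n>0$, and
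$$\theta^n\otimes x^n\le F(x^n)+\varepsilon_ne,\qquad F(x^n)\le R\,\theta^n\otimes x^n.$$
Then $F$ has a barrier with $[\zeta]=R[\theta]$.

*Proof.* We pass to subsequences freely. Applying the $\omega_i$ shows that $\theta^n$ is bounded. So we may assume $\theta^n\to\theta$ and $x^n\to y\in\overline\Sigma\setminus\Sigma$. By (3), $F(y)\ge\theta\otimes y$.

Put
$$\beta^n=M(e/x^n),\qquad g^n(v)=\frac{M(v/x^n)}{\beta^n},\qquad \zeta^n=\frac{R\,\theta^n(\beta^n)^A}{\beta^n}.$$
By (2),
$$g^n(F(x))\le\zeta^n g^n(x)^A\qquad(x\in C^\circ).\tag{5}$$
Choose $\kappa>0$ with $F(e)\ge\kappa e$. Taking $x=e$ in (5) gives $\zeta^n\ge\kappa\mathbf 1$. By (1), $[\zeta^n]=R[\theta^n]$. Hence $\zeta^n$ is bounded above, and the entries of $\theta^n$ are bounded away from zero. So $\theta>0$, and we may assume $\zeta^n\to\zeta>0$ with $[\zeta]=R[\theta]$.

It follows that $(A-I)\log\beta^n$ is bounded. Since $\ker(A-I)=\mathbb Rc$, we have $\log\beta^n=t_nc+O(1)$. Some $y_i$ lies in $\partial C_i$, and for that index $\beta^n_i\to\infty$. Therefore $\beta_i^n\to\infty$ for every $i$.

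Each $g_i^n$ is nonnegative, sublinear and monotone, with $g_i^n(e_i)=1$. These functions are therefore uniformly Lipschitz, and we may assume that they converge to a function $g_i$ with the same properties. It is the support function of $\Lambda_i=\{\varphi:\varphi\le g_i\}$. Since $g_i=0$ on $-C_i$, we have $\Lambda_i\subset C_i^*$. So $g$ is a gauge, and (5) passes to the limit.

Finally, $y\le x^n+\eta_ne$ with $0\le\eta_n\to0$. Thus $g^n_i(y_i)\le1/\beta_i^n+\eta_n$, and $g(y)=0$. ∎

**Lemma 8.**

- (a) If $F$ has a barrier, it has a linear barrier.
- (b) If $F$ has a barrier with $[\theta]>[\zeta]$, then every orbit of $f$ leaves every compact subset of $\Sigma$. In particular, $E(F)=\emptyset$.

*Proof.* (a) Take $\varphi_i$ in the relative interior of $\Lambda_i$. There is $\varepsilon>0$ such that $\varphi_i+\varepsilon(\varphi_i-\psi)\in\Lambda_i\subset C_i^*$ for all $\psi\in\Lambda_i$. Hence $\varphi_i\le g_i\le(1+1/\varepsilon)\varphi_i$ on $C_i$. Replace $g_i$ by $\varphi_i$ and enlarge $\zeta$.

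(b) The function $h(x)=[m(x/y)]/[g(x)]$ is positive and locally bounded on $C^\circ$, and is invariant under block scaling. By (1) and (2), $h(F(x))\ge h(x)[\theta]/[\zeta]$. So $h\to\infty$ along every orbit. ∎

**Proof of Theorem 1.**

*(a)⇒(b).* Replacing $y$ by $\alpha\otimes y$ replaces $\theta$ by $\theta\alpha^A/\alpha$, which leaves $[\theta]$ unchanged. So in the definition of $r(P)$ we may take $y\in P\cap\overline\Sigma$. By compactness and (3), the supremum is attained at some $(y,\theta)$.

Apply Lemma 6(b) to the normalizations of $x\mapsto F(x)+y/n$. We obtain $\varepsilon>0$, $x\in\Sigma$ and $\mu>0$ with
$$F(x)+\varepsilon y=\mu\otimes x.$$
The functionals in $P_i^\perp$ vanish at $y_i$, so $\ell(P)\ge[\mu]$.

Put $\alpha=m(x/y)>0$. By (2), $\mu\otimes x\ge(\theta\alpha^A+\varepsilon\mathbf 1)\otimes y$, and so $\mu\alpha\ge\theta\alpha^A+\varepsilon\mathbf 1$. Now (1) gives $[\mu]>[\theta]=r(P)$.

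*(b)⇒(c).* Take any barrier, and let $P$ be the face generated by $y$. Then $\{0\}\ne P_i\ne C_i$, $\Lambda_i\subset P_i^\perp$ and $[\theta]\le r(P)$.

For $x\in C^\circ$, let $\mu_i$ be the $i$th minimum in the definition of $\ell(P)$. Then $\mu\, g(x)\le g(F(x))\le\zeta g(x)^A$, so $[\mu]\le[\zeta]$. Hence
$$[\theta]\le r(P)<\ell(P)\le[\zeta].$$

*(c)⇒(a).* If $E(F)$ is not compact, apply Lemma 7 to a sequence of eigenvectors, with $R=1$ and $\varepsilon_n=0$. This contradicts (c).

Suppose instead that $E(F)=\emptyset$. Since $F$ is bounded on $\Sigma$, the normalization of $F+e/n$ maps $\Sigma$ into a compact convex subset of $\Sigma$. Brouwer's theorem gives $x^n\in\Sigma$ with $F(x^n)+e/n=\theta^n\otimes x^n$. A limit point of $(x^n)$ in $\Sigma$ would be an eigenvector. So Lemma 7 applies with $R=1$, again contradicting (c). ∎

## 5. Uniqueness and convergence

Let $A$ be critical and $u\in E(F)$. Replacing $F$ by $\lambda^{-1}\otimes F$ changes neither $f$, nor the invariant faces, nor $Z^\pm$. So we assume $F(u)=u$. By (1), $F$ commutes with the maps $x\mapsto t^c\otimes x$.

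**Proof of Theorem 2.** Suppose $w$ is an eigenvector that is not a block scaling of $u$. Scale it so that $m(w/u)=\mathbf 1$. Put $\beta=M(w/u)$, so that $\beta\ge\mathbf 1$ and $\beta\ne\mathbf 1$. Write $F(w)=\lambda\otimes w$.

From $u\le F(w)\le\beta^A\otimes u$ we get $\lambda\ge\mathbf 1$ and $\lambda\beta\le\beta^A$. By (1), $\lambda=\mathbf 1$ and $\beta=\beta^A=t^c$ for some $t>1$.

Put $z=w-u$ and $z'=u-\beta^{-1}\otimes w$. Both lie in $\Gamma$, and $F$ fixes $u+z$ and $u-z'$. Let $P$ and $Q$ be the faces generated by $z$ and $z'$.

Since $z$ is in the relative interior of $P$, every small $v\in P$ satisfies $v\le z$. Then $0\le F(u+v)-u\le z$, so $P$ is upper invariant. In the same way, $Q$ is lower invariant. Moreover, $z+\beta\otimes z'=(\beta-\mathbf 1)\otimes u$. Faces are invariant under block scaling, so
$$P,Q\subset\Gamma,\qquad u\in P+Q.\tag{6}$$

Conversely, let $P,Q$ be as in the theorem. For $\tau>1$ close to $1$, the compact convex sets
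$$X^+=\{x\in u+P:x\le\tau^c\otimes u\},\qquad X^-=\{x\in u-Q:x\ge\tau^{-c}\otimes u\}$$
are $F$-invariant. Choose small $z\in P$ and $z'\in Q$ with $z+z'\in C^\circ$. Then $u+z\in X^+$, $u-z'\in X^-$, and $\sigma^c\otimes(u-z')\le u+z$ for some $\sigma>1$. Hence
$$D=\{x:\ \sigma^c\otimes x^-\le x\le x^+\text{ for some }x^\pm\in X^\pm\}$$
is a nonempty compact convex $F$-invariant subset of $C^\circ$. It contains a fixed point $w$.

If $w$ were a block scaling of $u$, then $w=t^c\otimes u$ by (1). Since $P$ misses $C^\circ$, the inequality $w\le x^+$ forces $t\le1$. Since $Q$ misses $C^\circ$, the inequality $w\ge\sigma^c\otimes x^-$ forces $t\ge\sigma$. This is impossible, so $E(F)\ne\{u\}$. ∎

The use of analyticity in the next lemma follows the idea of [5].

**Lemma 9.** If $A$ is critical, $F$ is real analytic and $|E(F)|\ge2$, then $E(F)$ is not compact.

*Proof.* Take the invariant faces $P,Q$ satisfying (6). The relation $F(u+v)-u\in\operatorname{span}P$ holds on a nonempty open subset of $\operatorname{span}P$. By analyticity it holds for all $v\in P$. Since $C\cap\operatorname{span}P=P$, we get $F(u+P)\subset u+P$. Likewise $F((u-Q)\cap C^\circ)\subset u-Q$.

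For every $\tau>1$, the set $(u+P)\cap(\tau^c\otimes u-Q)$ is therefore compact, convex and invariant. It is nonempty by (6), so it contains a fixed point $w$. Since $P,Q\subset\Gamma$, we have $m(w/u)=\mathbf 1$ and $M(w/u)=\tau^c$. Thus $\delta(w,u)=\log\tau$, which is arbitrarily large. ∎

**Proof of Theorem 3.** For $z\in C$, membership in $Z^+$ means that $m(F^k(u+z)/u)=\mathbf 1$ for all $k$. Similarly, $z'\in Z^-$ means that $M(F^k(u-z')/u)=\mathbf 1$ for all $k$.

Suppose $z\in Z^+$, $z'\in Z^-$ and $z+z'\notin\Gamma$. Some block of $z+z'$ is interior. So there is $\beta\ge\mathbf 1$ with $\beta\ne\mathbf 1$ and $\beta\otimes(u-z')\le u+z=:x$. For all $k$,
$$m(F^k(x)/u)=\mathbf 1,\qquad M(F^k(x)/u)\ge\beta^{A^k}.$$
Hence $\sum_ib_i\delta_i(F^k(x)_i,u_i)\ge\log[\beta]>0$, and the normalized orbit does not converge to $u$.

Conversely, suppose $f^k(x)\not\to u$. For large $\tau$, the orbit $F^k(x)$ stays between $\tau^{-c}\otimes u$ and $\tau^c\otimes u$. So it has a limit point $w\in C^\circ$ for which $\alpha=m(w/u)$ and $\beta=M(w/u)$ differ.

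By (1) and (2), the sequences $[m(F^k(x)/u)]$ and $[M(F^k(x)/u)]$ are monotone, so they converge. Every $F^k(w)$ is also a limit point of the orbit. Therefore
$$[m(F^k(w)/u)]=[\alpha],\qquad[M(F^k(w)/u)]=[\beta]\qquad(k\ge0).$$
Put $x^+=\alpha^{-1}\otimes w\ge u$. The vector $m(F^k(x^+)/u)$ is at least $\mathbf 1$ and satisfies $[m(F^k(x^+)/u)]=1$, so it equals $\mathbf 1$. Thus $x^+-u\in Z^+$. In the same way, $u-\beta^{-1}\otimes w\in Z^-$. Their sum is $(\alpha^{-1}-\beta^{-1})\otimes w\notin\Gamma$.

Finally, let $C$ be polyhedral. For each face $P$, fix $z_P$ in its relative interior. The face generated by $F(u+tz_P)-u$ is nondecreasing in $t$, so it has a constant value $\Phi^+(P)$ for small $t>0$. Every small $z$ generating $P$ lies between two small positive multiples of $z_P$. So $F(u+z)-u$ also generates $\Phi^+(P)$. Define $\Phi^-$ in the same way from $u-F(u-z)$.

There are finitely many faces, and orbits that start near $u$ stay near $u$. Hence a small $z$ generating $P$ lies in $Z^\pm$ exactly when $(\Phi^\pm)^k(P)\subset\Gamma$ for all $k$. The sets $Z^\pm$ are stable under multiplication by $t\in(0,1]$, so only small $z$ matter. The criterion thus says that $P+Q\subset\Gamma$ whenever the $\Phi^+$-orbit of $P$ and the $\Phi^-$-orbit of $Q$ both stay in $\Gamma$. This is a finite test. ∎

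## 6. Reducible homogeneity matrices

**Proof of Theorem 4.** Let $\pi_k:E_k\to E_{k-1}$ be the coordinate projection. Its fibre over $x$ is $E(F^{K_k,x})$. Fibres are connected or empty by Lemma 6(a), and they are single points when $K_k$ is not critical. The frozen maps depend continuously on $x$, locally uniformly.

*Claim. If $U\subset E(F)$ is nonempty, compact and relatively open, then $U=E(F)$, and every fibre of every $\pi_k$ is nonempty and compact.*

Put $U_s=U$ and $U_{k-1}=\pi_k(U_k)$. These sets are nonempty and compact. Suppose $U_k$ is open in $E_k$. Since fibres are connected,
$$U_k=\pi_k^{-1}(U_{k-1}).\tag{7}$$
So the fibres over $U_{k-1}$ are nonempty and compact.

Let $x^n\in E_{k-1}$ converge to $x\in U_{k-1}$. Lemma 6(b) gives points of $E_k$ over $x^n$ that approach the fibre over $x$. That fibre is a compact subset of the open set $U_k$, so $x^n\in U_{k-1}$ for large $n$. Thus $U_{k-1}$ is open in $E_{k-1}$.

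By downward induction, (7) holds for all $k$. Since $U_0=E_0$, upward induction gives $U_k=E_k$ for all $k$. This proves the claim.

*(a)* Necessity is the claim with $U=E(F)$. For sufficiency, suppose that $E_{k-1}$ and all fibres over it are nonempty and compact. Then $E_k\ne\emptyset$. Given a sequence in $E_k$, we may assume that its projection converges in $E_{k-1}$. By the last assertion of Lemma 6(b), the remaining coordinates eventually lie in a compact set. As $E_k$ is closed, it is compact. Now induct on $k$.

*(b)* Sufficiency follows by induction on the classes. For necessity, apply the claim with $U=\{u\}$. Every $E_k=U_k$ is then a single point, and so is every fibre.

*(c) and (d).* The first assertion of (d) follows from the claim.

Suppose $u$ attracts all orbits, or all nearby orbits. Start with the classes before $K$ equal to $u$. This shows that $u_K$ has the same property for $F^{K,u}$. It remains to prove that if each $u_K$ attracts nearby normalized orbits of $F^{K,u}$, then $f^n(x)\to u$ for all $x$. For noncritical $K$ this hypothesis is automatic.

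By induction, assume that the classes before $K$ converge. Let $h$ be the normalization of $F^{K,u}$, and put $v^n=f^n(x)_K$. By (4), $\delta(v^{n+1},h(v^n))\to0$.

Fix a small $\varepsilon>0$. On the closed ball of radius $2\varepsilon$ about $u_K$, the functions $\delta(h^N(\cdot),u_K)$ decrease to zero. By Dini's theorem, some $h^N$ maps this ball into the ball of radius $\varepsilon$. For $v$ outside the larger ball, compare with the point at distance $2\varepsilon$ from $u_K$ on a geodesic to $v$. Nonexpansiveness then gives, for all $v$,
$$\delta(h^N(v),u_K)\le\max\{\varepsilon,\ \delta(v,u_K)-\varepsilon\}.$$
For large $n$ we have $\delta(v^{n+N},h^N(v^n))\le\varepsilon/2$. Hence $a_n=\delta(v^n,u_K)$ satisfies $a_{n+N}\le\max\{3\varepsilon/2,\ a_n-\varepsilon/2\}$. So $\limsup a_n\le3\varepsilon/2$, and $v^n\to u_K$.

*(e)* If the condition in (a) holds, every fibre is a single point by Lemma 9. The converse follows from (a). ∎

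**Proof of Theorem 5.** Having a linear barrier is invariant under comparability. By (2), $F^{K,x}$ is comparable to $F^{K,e}$, with a constant that is uniform for $x$ in a compact set.

*Assume (c).* If $G$ is comparable to $F$, then by Lemma 8(a) no frozen map of $G$ on a critical class has a barrier. Theorems 1 and 4(a) show that $E(G)$ is nonempty and compact. This proves (a) and the last assertion.

If (b) fails, there is an unbounded sequence $x^n$ with bounded displacement. Let $K$ be the first class on which it is unbounded. By (4), $x_K^n$ has bounded displacement under $F^{K,e}$. This is impossible for a contraction, so $K$ is critical. Lemma 7, applied to a subsequence with $\varepsilon_n=0$ and $R$ large, gives a barrier. By Lemma 8(a) this contradicts (c).

*Assume (c) fails.* Let $K$ be a critical class for which $F^{K,e}$ has a linear barrier $(g,y,\theta,\zeta)$. Extend $y$ by $y_j=e_j$ for $j\notin K$. For $t>0$, define $G\in\mathcal H(A)$ by
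$$G_i(x)=F_i(x)+t\,\big(m(x/y)^A\big)_i\,y_i\quad(i\in K),\qquad G_i=F_i\quad(i\notin K).$$
By (2), $F_i\le G_i\le(1+t/\theta_i)F_i$ for $i\in K$. So $G$ is comparable to $F$.

Let the frozen point $x$ range over a compact set. The added term is annihilated by $g$. So there are $\zeta'>0$ and $\kappa>0$, independent of $x$ and $t$, such that
$$g(G^{K,x}(v))\le\zeta' g(v)^{A_{KK}},\qquad G^{K,x}(y_K)\ge t\kappa\, y_K.$$
For large $t$, Lemma 8(b) applies to all these maps $G^{K,x}$.

To disprove (a), choose $K=K_k$ to be the *first* critical class with a linear barrier. The set $E_{k-1}$ is the same for $F$ and $G$, and it is compact by the implication already proved. For large $t$, every fibre of $G$ over it is empty. So $E(G)=\emptyset$.

To disprove (b), choose $K$ to be the *last* such class. For large $t$, a normalized orbit $v^n$ of $G^{K,e}$ is unbounded. By nonexpansiveness it has bounded displacement under $G^{K,e}$, and hence under $F^{K,e}$. Let $x^n$ equal $e$ on earlier classes and $v^n$ on $K$. On later classes, successively choose eigenvectors of the frozen maps; these exist by Theorem 1 or by contraction. Then $x^n$ is unbounded and has bounded displacement. ∎

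## 7. Comparison with [1], and sharpness

**Existence.** On orthants, let $\mathbf 1^{a}(t)$ be the all-ones vector with coordinate $a$ replaced by $t$. The graph $\mathcal G$ of [1] has an arc $a'\to a$ if $F_{a'}(\mathbf 1^a(t))\to\infty$ as $t\to\infty$. The graph $\mathcal G^-$ has this arc if $F_{a'}(\mathbf 1^a(t))\to0$ as $t\to0$.

Theorem 3.6 of [1] assumes that $A^Tb=b$ for some $b>0$. It also assumes that, in one of these graphs, every node is reachable from every set containing one node of each block. We show that this implies Theorem 5(c).

Let $K$ be critical. Pair the $K$-columns of $b^TA=b^T$ with the Perron vector of $A_{KK}$. This gives $A_{ij}=0$ for $i\notin K$ and $j\in K$, so no arc enters the blocks of $K$ from outside.

Given a linear barrier on $K$, let $S$ be the support of $g$ in the case of $\mathcal G$, and the support of $y$ in the case of $\mathcal G^-$. The set $S$ meets each block of $K$ and omits some node of these blocks. The barrier inequalities exclude arcs from $S$ to the omitted nodes. This violates the reachability hypothesis.

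**Uniqueness and convergence.** Let $\rho(A)\le1$, and let $F$ be differentiable at $u\in E(F)$. Theorem 4(d) has two consequences, on any cones.

- If $1$ is not an eigenvalue of $Df(u)$, then $u$ is isolated and hence unique.
- If $\rho(Df(u))<1$, then every orbit converges to $u$ geometrically.

Since $L(\alpha\otimes u)=(A\alpha)\otimes u$, the spectrum of $L$, with multiplicities, is the union of the spectra of $A$ and $Df(u)$. For critical $A$, the positive map $L$ fixes the interior vector $c\otimes u$, so it is power bounded. Then $\dim\ker(I-L)=1$ makes the eigenvalue $1$ algebraically simple. If $L$ is primitive, all its other eigenvalues have modulus less than one. This recovers [1, Theorems 4.4 and 5.1].

**Proposition 10.** Let $A$ be irreducible with $\rho=\rho(A)>1$, and let every $C_i=\mathbb R^2_+$. Then $\mathcal H(A)$ contains:

- (a) a map with no barrier and no eigenvector;
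- (b) an analytic map for which $E(F)$ is compact and contains an isolated point and a second point.

*Proof.* Use the coordinates $\xi_i=\log(x_{i1}/x_{i2})$ on $\Sigma$.

(a) Let $a=(1+1/\rho)/2$ and
$$F_i(x)=\Big(2\prod_j(x_{j1}^ax_{j2}^{1-a})^{A_{ij}},\ \prod_j(x_{j1}^{1-a}x_{j2}^{a})^{A_{ij}}\Big).$$
This map vanishes on $\Gamma$, so it has no barrier. Here $f(\xi)=\rho^{-1}A\xi+(\log2)\mathbf 1$. Pairing with the left Perron vector of $A$ excludes fixed points.

(b) Let
$$F_i(x)=\Big(\prod_j(x_{j1}+\varepsilon x_{j2})^{A_{ij}},\ \prod_j(\varepsilon x_{j1}+x_{j2})^{A_{ij}}\Big),\qquad 0<\varepsilon<1.$$
Then $f(\xi)=A\,(h(\xi_j))_j$, where $h$ is odd, increasing and bounded, and $h'(0)=(1-\varepsilon)/(1+\varepsilon)$. Choose $\varepsilon$ so that $h'(0)\rho>1$ and $1/h'(0)$ is not an eigenvalue of $A$.

Then $E(F)$ is compact and $0$ is an isolated fixed point. If $Ac=\rho c$ with $c>0$, then $f(tc)\ge tc$ for small $t>0$. The orbit of $tc$ increases to a second fixed point. ∎

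## 8. Tensors

Let each $C_i$ be an orthant or a cone of positive semidefinite matrices. Identify vectors with diagonal matrices, and write $I$ for the tuple of identity matrices.

Let $T_i(x)\in V_i$ be the value of a multilinear map in which $x_j$ is repeated $N_{ij}$ times. Assume that this multilinear map sends tuples of cone elements into $C_i$, and that $T(I)\in C^\circ$. Put
$$F_i(x)=T_i(x)^{1/(p_i-1)},$$
where $p_i>1$, and $p_i\ge2$ for matrix blocks. By the Löwner–Heinz inequality, $F$ is an analytic member of $\mathcal H(A)$ with $A_{ij}=N_{ij}/(p_i-1)$. We assume that $A$ is critical.

The tensor problems of [1, Section 6] have orthant blocks, $N_{ii}=\nu_i-1$, and $N_{ij}=\nu_j$ for $j\ne i$. Testing on the vector $(1/p_i)_i$ shows that criticality then means $\sum_i\nu_i/p_i=1$.

For orthants, $\mathcal G$ has an arc $a\to a'$ exactly when $T_a$ depends on $x_{a'}$. Theorem 6.2 of [1] requires this graph to be strongly connected for existence and uniqueness, and also aperiodic for convergence.

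For a set $S$ of nodes, let $P_S$ be the face of vectors supported in $S$. Call $S$ *closed* if no arc leaves it. A *final class* is a closed strongly connected component.

**Corollary 11.** Suppose all blocks are orthants.

- (a) $|E(F)|=1$ if and only if $\mathcal G$ has exactly one final class $S$ and $r(P_{S^c})<r(P_S)$.
- (b) In that case, the power method converges from every starting point if and only if $S$ and $A$ have the same period. The convergence is then geometric.

For $d=1$, criteria of type (a) are due to Hu and Qi [14] and Lins [5].

*Proof.* (a) Since $A$ is irreducible, every nonempty closed set meets every block. The face $P_{S^c}$ is upper invariant, or lower invariant, exactly when $S$ is closed. By Theorem 2, an existing eigenvector is unique exactly when there is a single final class. Assume from now on that $S$ is the only final class.

The coordinates of $F$ in $S$ depend only on $x_S$. Restricting test vectors to $S$ therefore gives $0<\ell(P_{S^c})\le r(P_S)$. Necessity now follows from Theorem 1 if $S^c$ meets every block. Otherwise it follows from $r(P_{S^c})=0$.

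For sufficiency, take any barrier. Let $S'$ be the union of the supports of the functionals in the sets $\Lambda_i$. For $a\notin S'$, the vector $g(F(\mathbf 1^a(t)))$ stays bounded as $t\to\infty$. So $S'$ is closed and contains $S$. Hence $y\in P_{S^c}$ and $[\theta]\le r(P_{S^c})$.

Suppose $v\in P_S$ has nonzero blocks and $F(v)\ge\mu\otimes v$. Then $g(v)>0$, and by continuity $\mu g(v)\le\zeta g(v)^A$. Thus $r(P_S)\le[\zeta]$. So $[\theta]<[\zeta]$, and Theorem 1 gives existence.

(b) Let $J$ be the Jacobian of $\log\circ F\circ\exp$ at $\log u$. Its graph is $\mathcal G$. We have $F^k(u\pm z)_a\ne F^k(u)_a$ exactly when a walk of length $k$ leads from $a$ to the support of $z$. So the criterion of Theorem 3 is the same for $F$ at $u$ as for the monomial map $\exp(J\log x)\in\mathcal H(A)$ at $\mathbf 1$.

For the monomial map, global convergence to $\mathbf 1$ means $\rho(\bar J)<1$, where $\bar J$ is the map induced by $J$ modulo block-constant vectors. On block-constant vectors $J$ acts as $A$. In particular it fixes a positive vector, so it is diagonally similar to a stochastic matrix with the single final class $S$.

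Counted with multiplicity, the number of eigenvalues of modulus one is the period of $S$ for $J$, and the period of $A$ for $A$. Hence $\rho(\bar J)<1$ exactly when the periods agree. The rate follows because $\bar J$ is similar to $Df(u)$. ∎

The last corollary extends the Perron–Frobenius theorem for weakly irreducible tensors [15, 1] to matrix variables.

**Corollary 12.** Allow matrix blocks, and let $\mathcal L=DT(I)$. Suppose there are no tuples $Y,W$ of nonzero orthogonal projections such that, for all $i$,
$$Y_iW_i=0,\qquad\operatorname{ran}Y_i\subset\operatorname{ran}T_i(Y),\qquad W_i\,\mathcal L_i(I-W)=0.$$
Then $|E(F)|=1$. In particular, this holds if $\mathcal L$ has no invariant face other than $\{0\}$ and $C$.

*Proof.* By Theorems 5 and 4(e), it suffices to exclude a linear barrier. Given one, write $g_i=\operatorname{tr}(w_i\,\cdot)$ with $w_i\in C_i$. Let $Y_i$ and $W_i$ be the range projections of $y_i$ and $w_i$. The first condition follows from $g(y)=0$. The second follows from $F(y)\ge\theta\otimes y$, since $y$ lies below a multiple of $Y$.

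For $x=I+t(I-W)$ with $t>0$, the vector $g(x)$ is independent of $t$, so $g(F(x))$ is bounded. Multilinearity gives $T_i(x)\ge t\mathcal L_i(I-W)$. Hence
$$F_i(x)\ge t^{1/(p_i-1)}\,\mathcal L_i(I-W)^{1/(p_i-1)}.$$
Letting $t\to\infty$ gives the third condition, contrary to the hypothesis.

For the last assertion, the third condition says that the face generated by $I-W$ is $\mathcal L$-invariant. This face contains $Y$ and differs from $C$. ∎
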